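# RELAXATION DYNAMICS OF THE DISORDERED ISING MODEL ON THE BETHE LATTICE. EXACT LONG-TIME AND CRITICAL LAWS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glauber relaxation in the quenched many-sort Ising ferromagnet on the Bethe lattice is treated without any closure of the kinetic equations. The long-time law is found in the whole paramagnetic phase. It is exponential above the Kesten–Stigum temperature of the strongest bond, and below that temperature it is a stretched exponential whose exponent does not depend on the concentrations. At the Curie point the dynamic structure factor is proved to take the Debye form, with a kinetic coefficient given by a variational formula. For the diluted magnet the two-site cluster approximation always underestimates the critical relaxation time, by a factor that diverges at the percolation threshold.

## 1. Introduction

The kinetic Ising model [2] with site disorder describes relaxation in mixed magnets and partially deuterated ferroelectrics. Levitskii, Sorokov and Sokolovskii [1] calculated its dynamic structure factor in the two-site cluster approximation (TCA). Their formula has finitely many relaxation times and rests on an uncontrolled closure. On the Bethe lattice its static paramagnetic limit is exact, so this is the natural lattice on which to seek the true dynamics.

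Later theories of the pure [3] and bond-diluted [4,5] Bethe lattice use better closures but remain approximate. Ref. [5] notes that even the existence of slow Griffiths relaxation had not been proved there, although it is well established on $\mathbb Z^d$ [6,7]. For uniform trees the spectral gap stays open down to the Kesten–Stigum temperature [8,9]. Near the Curie point, the relaxation time is known to be at least of the order of the susceptibility [10], and polynomial upper bounds exist for uniform ferromagnets [11]. We know of no exact long-time law, dynamic exponent or line shape for the disordered model on the Bethe lattice.

This paper derives all three. Theorem 1 (section 5) determines the logarithm of the relaxation function up to constant factors at every $T>T_c$. Theorem 2 (section 6) gives the limiting form of the dynamic structure factor at $T_c$, including the case where $T_c$ lies inside the gapless Griffiths phase. Section 7 compares them with the TCA.

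## 2. The Hamiltonian. The approach

We take the Bethe lattice with coordination number $z=b+1\ge3$, an origin $o$, and the zero-field Hamiltonian
$$H=-\tfrac12\sum_{ij}K_{ij}S_iS_j,\qquad S_i=\pm1 .$$
Each site carries one of finitely many sorts. Neighbours of sorts $\alpha,\beta$ have coupling $K_{\alpha\beta}\ge0$. The interacting sorts are assumed to form a nonempty connected graph under the nonzero couplings. The sorts form the Markov field on the tree with concentrations $c_\alpha$ and symmetric neighbour probabilities $w_{\alpha\beta}>0$. The average over them is $\mathbb E$.

We set $k_B=1$, $\theta_{\alpha\beta}=\tanh(K_{\alpha\beta}/T)$ and $\theta=\max\theta_{\alpha\beta}$. The thermal average $\langle\cdot\rangle$ is taken in the free-boundary Gibbs state. This state is a Markov chain on the tree, and $\langle S_iS_j\rangle=\theta_{ij}$ is the product of the bond factors along the path from $i$ to $j$. We write $\|f\|^2=\langle f^2\rangle$, and $\langle f\rangle_\Lambda$ for the average with the spins in $\Lambda$ held fixed.

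Spin $i$ flips at rate $(1-S_i\tanh h_i)/2\tau_i$, where $h_i=\sum_jK_{ij}S_j/T$ and $\tau_i=\tau^0_\alpha$ on sort $\alpha$. Let $P_t$ be the evolution operator and $\nabla_if=\frac12(f|_{S_i=1}-f|_{S_i=-1})$. The Dirichlet form is
$$\mathcal D(f)=\sum_i\langle\rho_i(\nabla_if)^2\rangle,\qquad \rho_i=\frac1{\tau_i\cosh^2h_i}.\tag{2.1}$$
The dynamics preserves increasing functions [12], so $0\le\nabla_jP_tS_i\le1$. With the FKG inequality this gives, for $G_{ij}(t)=\langle S_jP_tS_i\rangle$,
$$-\dot G_{ij}=\langle\rho_j\nabla_jP_tS_i\rangle\ge0,\qquad 0\le G_{ij}(t)\le\theta_{ij}.\tag{2.2}$$

Plane waves are replaced by the radial eigenfunctions $\varphi_\pi$ of the adjacency matrix, with $\varphi_\pi(0)=1$. The eigenvalue $\pi$ plays the role of $\pi_{\vec q}$ in [1], and $\pi=z$ is the uniform mode. For $\pi=br+1/r$ with $b^{-1/2}<r\le1$,
$$\varphi_\pi(n)=\gamma r^n-(\gamma-1)(br)^{-n}\in[r^n,\gamma r^n],\qquad\gamma=\frac{b^2r^2-1}{z(br^2-1)}.\tag{2.3}$$
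Give sort $\alpha$ a dipole moment $p_\alpha>0$, and let $|j|$ be the distance from $o$. The relaxation function, structure factor and mean relaxation time are defined by
$$\Phi(t)=\sum_j\varphi_\pi(|j|)\,\mathbb E[p_op_jG_{oj}(t)],$$
$$\sum_{\alpha\beta}p_\alpha p_\beta\, m^{(2)}_{\alpha\beta}(\pi,\omega)=-\int_0^\infty e^{-\mathrm i\omega t}\dot\Phi\,dt,\qquad\tau=\int_0^\infty\frac{\Phi(t)}{\Phi(0)}\,dt .\tag{2.4}$$

The matrix $Q_{\alpha\beta}=w_{\alpha\beta}\theta_{\alpha\beta}/c_\alpha$ is symmetric for the product $p\cdot p'=\sum c_\alpha p_\alpha p'_\alpha$. Its largest eigenvalue $\lambda(T)$ is simple and has $\lambda'(T)<0$. The Curie point is given by $b\lambda(T_c)=1$, and $T_c=0$ if there is no solution. For $T>T_c$,
$$\Phi(0)=p\cdot(1-Q^2)(1+bQ^2-\pi Q)^{-1}p,$$
which agrees with the TCA.

A *cluster* is a finite connected set of sites. For an isolated cluster $A$, let $\tau(A)$ be the best constant in $\operatorname{Var}f\le\tau(A)\sum_{x\in A}\|\nabla_xf\|^2$. It equals the longest relaxation time of $A$ up to a bounded factor. Put
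$$\tau_*(n)=\max\{\tau(A):\ |A|\le n,\ \text{any sorts on }A\}\ge1 .\tag{2.5}$$

Our approach is to replace the cluster closure by cluster inequalities. Below, $C$ denotes a positive constant that may change from line to line.

## 3. Formulation of cluster inequalities

In this section the couplings are fixed and may have either sign, with $|\theta_{ij}|\le\theta<1$. The function $f$ depends on finitely many spins, and $e_x=\|\nabla_xf\|^2$.

An oriented bond $(i',i)$ is named by its head $i$. Let $V_i$ be the branch that starts at $i$ and $O_i$ its complement. Bonds inside $V_i$ are oriented away from $i'$. Define
$$\xi_i=\frac{S_i-\theta_{i'i}S_{i'}}{\sqrt{1-\theta_{i'i}^2}},\qquad\delta_if=\langle f\xi_i\rangle_{O_i},\qquad y_i=\|\delta_if\|^2 .$$
Then $\langle\xi_i\rangle_{O_i}=0$, $\langle\xi_i^2\rangle_{O_i}=1$ and
$$\langle f\rangle_{O_i\cup\{i\}}-\langle f\rangle_{O_i}=\xi_i\,\delta_if.\tag{3.1}$$

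For a cluster $A\subset V_i$ containing $i$, put $\Delta_A=\|\langle f\rangle_{O_i\cup A}-\langle f\rangle_{O_i}\|^2$. Thus $y_i=\Delta_{\{i\}}\le\Delta_A$. If a connected set $\Lambda$ is enlarged by attaching clusters $A_1,A_2,\dots$ in turn, then
$$\|\langle f\rangle_{\Lambda\cup A_1\cup A_2\cup\cdots}-\langle f\rangle_\Lambda\|^2\le\sum_k\Delta_{A_k}.\tag{3.2}$$
Indeed, the increments are orthogonal. By the Markov property each is a conditional average of the function that defines $\Delta_{A_k}$.

**Finite cluster.** Let $x\in\Lambda$, and let $\Lambda_1$ be $\Lambda$ together with the neighbours of $x$. Then $\nabla_x\langle f\rangle_{\Lambda_1}=\langle\nabla_xf\rangle_{\Lambda_1}$. Also $\|\nabla_xg\|\le C\|g\|$ for every $g$. So (3.2) gives
$$\|\nabla_x\langle f\rangle_\Lambda\|^2\le2e_x+C\sum_{u\sim x,\ u\notin\Lambda}y_u .\tag{3.3}$$
Given the spins in $O_i$, the law of the spins in $A$ has a density bounded above and below relative to that of the isolated cluster. Hence
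$$\Delta_A\le C\tau(A)\Big(\sum_{x\in A}e_x+\sum_{u\in\partial A}y_u\Big),\tag{3.4}$$
where $\partial A$ consists of the bonds that leave $A$ inside $V_i$. The same bound holds for $\operatorname{Var}\langle f\rangle_A$ if all bonds leaving $A$ are included. For $A=\{i\}$ it reads
$$y_i\le C_0\Big(e_i+\sum_{u\text{ child of }i}y_u\Big).\tag{3.5}$$

**Block of depth $\ell$.** This step follows the idea of [9]. Let $B_i$ consist of the sites of $V_i$ within distance $\ell$ of $i$, and put
$$Z_i=\sum_{u\in V_i,\ d(i,u)=\ell}\theta_{iu}^2 .$$
Let $\zeta$ be the average of $\xi_i$ given $S_{i'}$ and the last layer of $B_i$. We claim that $\langle\zeta^2\rangle_{O_i}\le Z_i$, a bound of the type found in [13].

Let $\eta$ be the mean of $S_i$ given that layer alone. Passing through a bond multiplies such a mean by the bond factor. Merging two sub-branches gives $(\eta_1+\eta_2)/(1+\eta_1\eta_2)$, and the joint law has density $1+\eta_1\eta_2$ relative to a product of symmetric laws. The second moment after merging is therefore the product average of
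$$\frac{\eta_1^2+\eta_2^2-2\eta_1^2\eta_2^2}{1-\eta_1^2\eta_2^2}\le\eta_1^2+\eta_2^2 .$$
By induction $\langle\eta^2\rangle\le Z_i$. Now put $t=\theta_{i'i}S_{i'}$. Then $\zeta=\eta\sqrt{1-t^2}/(1+t\eta)$, and given $S_{i'}$ the layer has density $1+t\eta$. So $\langle\zeta^2\rangle_{O_i}$ is the average of $\eta^2(1-t^2)/(1-t^2\eta^2)\le\eta^2$, which proves the claim.

Write
$$\delta_if=\langle f(\xi_i-\zeta)\rangle_{O_i}+\langle f\zeta\rangle_{O_i}.\tag{3.6}$$
The factor $\xi_i-\zeta$ has zero mean when only the first $\ell$ layers of $B_i$ fluctuate. The Poincaré inequality for this finite set therefore controls the first term. The second has squared norm at most $Z_i\Delta_{B_i}$. Thus
$$y_i\le C_\ell\sum_{x\in B_i}e_x+2Z_i\sum_{u\in B_i}y_u .\tag{3.7}$$

**Cluster expansion.** Every $f$ that is odd under the global spin flip can be written as
$$f=\sum_xm_xS_x+\sum_{|A|\ge3}f_A,\qquad f_A=g_A\prod_{u\text{ leaf of }A}\xi_u .\tag{3.8}$$
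Here the leaf bonds point outwards, $g_A$ depends on the non-leaf spins of $A$, and each $f_A$ is odd. To see this, expand a function on a cluster in the variables $\xi_u$ of its leaves. A term that misses a leaf lives on a smaller cluster, so induction applies.

If a connected set $\Lambda$ does not contain $A$, it misses $V_u$ for some leaf $u$ of $A$, and so $\langle f_A\rangle_\Lambda=0$. The $f_A$ are therefore orthogonal to each other and to all linear functions. This is a tree analogue of the Hoeffding decomposition; related expansions appear in [14]. By (3.1),
$$Y_i:=\operatorname{Var}(\delta_if)=\sum_{A:\ (i',i)\text{ is a leaf bond of }A}\|f_A\|^2 .$$

The two recursions survive the removal of the linear part. Let $\mathcal A_i$ be the set of clusters $A\ni i,i'$ with $A\cap V_i\subset B_i$. Then
$$Y_i\le C_0\Big(e_i+\sum_{u\text{ child of }i}Y_u\Big),\qquad Y_i\le C_\ell\sum_{x\in B_i}e_x+2Z_i\sum_{A\in\mathcal A_i}\|f_A\|^2 ,\tag{3.9}$$
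after enlarging $C_0$ if necessary.

For the first inequality, repeat (3.3) with $\Lambda=O_i\cup\{i\}$ and $x=i$, noting that $\delta_if$ is a constant multiple of $\nabla_i\langle f\rangle_\Lambda$. The difference $\langle f\rangle_{\Lambda_1}-\langle f\rangle_\Lambda$ consists of linear terms, whose gradient is constant, and of terms $f_A$ that have a child of $i$ as a leaf.

For the second, insert (3.8) in the last term of (3.6). A term supported in $V_i\cup\{i'\}$ yields an even function of $S_{i'}$, that is, a constant. A term supported in $O_i$, or a cluster not contained in $O_i\cup B_i$, yields zero. Only clusters of $\mathcal A_i$ remain.

## 4. Rare regions

Choose $a>0$ with $e^{-3a}\ge\sqrt\theta$. If $b\theta^2<1$, require also $e^{-3a}\ge b\theta^2$. Then choose $D>0$ and a large $\ell$ such that
$$4bC_0e^{a-D}\le1,\qquad24(\ell+1)e^{-a\ell}\le1 .\tag{4.1}$$
Call $i$ *regular* if $Z_i\le e^{-3a\ell}$. Let $U(i,x)$ be the sum, along the path from $i$ to $x\in V_i$ with $x$ excluded, of $-a$ for each regular site and $D$ for each irregular one. Put
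$$W_i=\sup_{x\in V_i}e^{U(i,x)}\ge1,$$
and call $i$ *calm* if $W_i=1$.

For each $u\in V_i$ take (3.7) if $u$ is regular and (3.5) otherwise. Multiply by $\mu_u=e^{U(i,u)-a\,d(i,u)}$ and sum over $u$. Only finitely many $y_u$ are nonzero. On the right side $\mu_xy_x$ has a coefficient of at most $2(\ell+1)e^{-a\ell}+C_0e^{a-D}<\frac12$, so these terms can be absorbed. This gives
$$y_i\le C\sum_{x\in V_i}e^{-a\,d(i,x)}e_x\qquad(i\text{ calm}).\tag{4.2}$$

The *core* $R_i$ is the set of $u\in V_i$ such that no site on the path from $i$ to $u$, ends included, is calm. A path gains nothing in $U$ after it reaches a calm site, so
$$W_i\le e^{D|R_i|}.\tag{4.3}$$

From every site that is not calm there starts an outward path on which more than a fraction $\phi=a/(a+D)$ of the sites are irregular. Take such a path from $i$. Then repeatedly add one from an uncovered site of $R_i$ whose parent is covered. These paths are disjoint, and we obtain the following property.

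> **(P)** If $|R_i|\ge n\ge1$, some cluster in $V_i$ containing $i$ has $k\ge n$ sites, more than $\phi k$ of which are irregular.

**Size of the cores.** Suppose $b\lambda\le1$. Given the sort of $i$, the sum of $|\theta_{ix}|$ over any one layer of $V_i$ has mean at most $C$, because $\|bQ\|\le1$.

Expand the $k$-th power of the sum over layer $n$ into $k$ paths, and reveal them one at a time. Each path leaves the earlier ones at one of at most $k(n+1)$ sites. Its shared part has weight at most 1, and the sum over its continuation has conditional mean at most $C$. Since $\theta_{ix}^2\le\theta^n|\theta_{ix}|$, it follows that, also conditionally on the sort of $i$,
$$\mathbb E\Big(\sum_{x\in V_i,\ d(i,x)=n}\theta_{ix}^2\Big)^k\le\big(Ck(n+1)\theta^n\big)^k .\tag{4.4}$$
So the conditional probability that $i$ is irregular is at most $\varrho_\ell=\min_k(Ck(\ell+1)\theta^{\ell/2})^k$. In particular $\ell^{-1}\ln\varrho_\ell\to-\infty$.

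Sites whose depths agree modulo $\ell+1$ have disjoint blocks. By the Markov property, $j$ given sites are all irregular with probability at most $\varrho_\ell^{\,j/(\ell+1)}$. There are at most $(eb)^k$ clusters of size $k$ in (P), each with $2^k$ subsets. Neither $\phi$ nor $D$ depends on $\ell$, so for large $\ell$
$$\mathbb P(|R_i|\ge n)\le\sum_{k\ge n}(2eb)^k\varrho_\ell^{\,\phi k/(\ell+1)}\le Ce^{-(4D+1)n},\qquad\mathbb EW_i^4<\infty .\tag{4.5}$$

**Weighted Poincaré inequality.** Orient all bonds away from $o$. Partition the lattice into $\{o\}$, the single calm sites and the maximal cores, and apply (3.2) to this partition. Use (3.4) for $\{o\}$ and for each core, and (4.2) for each calm site. The bonds leaving a core are calm, and $y_u$ for a neighbour $u$ of $o$ is at most the $\Delta$ of its part. Summing the geometric series over the ancestors of each site gives
$$\operatorname{Var}f\le C\sum_x\tau_*(N_x)\,e_x .\tag{4.6}$$
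Here $N_x$ is one plus the largest $|R_u|$ over the bonds $u$ of the path from $o$ to $x$.

If $b\theta^2<1$, every bond is calm for every sort configuration. Then (4.6) shows that $\tau_*$ is bounded.

In the opposite case we use the test function of [8]. Take a complete $b$-ary tree of height $h$ with the strongest coupling on every bond, and let $f$ be the sum of its last layer. Then
$$\tau(A)\ge\frac{b-1}b\sum_{k=1}^h(b\theta^2)^k .\tag{4.7}$$
Appendix A shows that $\tau_*$ grows at most polynomially and has a definite growth exponent.

## 5. Long-time relaxation

Fix $T>T_c$, and put
$$G(t)=\mathbb EG_{oo}(t),\qquad\Xi(t)=\min_{n\ge1}\big[n+t/\tau_*(n)\big].$$

**Upper bound.** Apply (4.6) to $f=P_tS_o$. This is legitimate by local approximation, since $\sup|\nabla_xf|$ decays faster than any exponential in $|x|$ [12]. By (2.2), $e_x\le\langle\nabla_xf\rangle\le C|\dot G_{ox}|$. For $V(t)=\operatorname{Var}f=G_{oo}(2t)$ and any $n$ we obtain
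$$V\le C\tau_*(n)\mathcal D(f)+C\sum_{x:\,N_x>n}\tau_*(N_x)|\dot G_{ox}| .$$
Now $\dot V=-2\mathcal D(f)$ and $\int_0^\infty|\dot G_{ox}|\,dt\le\theta_{ox}$. Integration gives
$$G_{oo}(2t)\le e^{-t/C\tau_*(n)}+C\sum_x1[N_x>n]\,\tau_*(N_x)\,\theta_{ox}.\tag{5.1}$$

Choose $k$ so large that $b\lambda^{1-1/k}<1$. By (4.5) and the polynomial growth of $\tau_*$, the $L^k$ norm of $1[N_x>n]\tau_*(N_x)$ is at most $C(1+|x|)e^{-n/2k}$. Also $\mathbb E\theta_{ox}^{k/(k-1)}\le\lambda^{|x|}$. By Hölder's inequality the sum in (5.1) has mean at most $Ce^{-n/2k}$.

Take for $n$ the largest integer below $\Xi(t)/2$. Then $t/\tau_*(n)\ge\Xi(t)/2$, and therefore $G(t)\le Ce^{-\Xi(t)/C}$.

**Lower bound.** This is a rare-region argument in the manner of [6]. Let $A$ and its sorts attain $\tau_*(n)$. Let $f$ be the extremal function, with mean 0 and variance 1. These sorts occur on $A$ with probability at least $e^{-Cn}$. When they do, Jensen's inequality gives
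$$\operatorname{Var}P_{t/2}f\ge e^{-t\mathcal D(f)}\ge e^{-Ct/\tau_*(n)} .$$
Since $|f|\le e^{Cn}$, both functions $g\pm f$ are increasing for $g=e^{Cn}\sum_{x\in A}S_x$. The FKG inequality for $P_{t/2}(g+f)$ and $P_{t/2}(g-f)$ gives
$$\operatorname{Var}P_{t/2}f\le\operatorname{Var}P_{t/2}g\le ne^{2Cn}\sum_{x\in A}G_{xx}(t).$$
Averaging and optimizing over $n$ yields $G(t)\ge e^{-C\Xi(t)}$.

**The collective function.** We have $G_{oj}\le\frac12(G_{oo}+G_{jj})$. With (2.2) and (2.3) this implies
$$G(t)/C\le\Phi(t)\le C\sum_nb^n\min\big(G(t),\lambda^n\big)\le C\,G(t)^{1/k}.$$
Together with (4.7) and Appendix A, this proves the first result.

**Theorem 1.** *For $T>T_c$, $2\sqrt b<\pi\le z$ and all large $t$,*
$$\Xi(t)/C\le-\ln\Phi(t)\le C\,\Xi(t),\tag{5.2}$$
*and the same holds for $G(t)$. The decay is exponential if and only if $b\theta^2<1$. For $b\theta^2>1$,*
$$\Phi(t)=\exp\big(-t^{1/(1+\kappa)+o(1)}\big),\qquad\kappa=\lim_{n\to\infty}\frac{\ln\tau_*(n)}{\ln n}.\tag{5.3}$$
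*The limit exists and does not depend on $c_\alpha$, $w_{\alpha\beta}$ or $\tau^0_\alpha$. It satisfies*
$$\frac{\ln(b\theta^2)}{\ln b}\le\kappa\le\frac{2zK_{\max}}{T\ln2}.$$

## 6. Dynamic structure factor near the Curie point

Let $T_c>0$. All limits in this section are taken as $T\to T_c$ with $T>T_c$ and $r\to1$ with $r\le1$. Put $\epsilon=1-br\lambda(T)$.

By (2.2) and (2.3), replacing $\varphi_\pi(n)$ by $r^n$ changes $\Phi$ and $\dot\Phi$ by factors that tend to 1 uniformly. We make this replacement.

The factor $r^{|j|}$ is then produced by reversing the sign of each coupling independently with probability $(1-r)/2$, because on a tree such signs can be gauged away. We generate the signs from uniform random variables on the bonds and include these variables in the disorder. Thus $\Phi=\mathbb E\sum_jp_op_jG_{oj}$, the law of the disorder is fixed, and every coupling converges almost surely.

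Regularity is defined with the couplings at $T_c$. The weights $W_i$ are then fixed, and the constants of sections 3 and 4 are uniform.

A quantity is *covariant* if it respects the automorphisms of the lattice. For covariant $M$ the mean $\mathbb EM(i,j)$ depends only on the distance. Hence $\mathbb E\sum_jM(o,j)=\mathbb E\sum_jM(j,o)$, which is the mass transport principle [15].

**Statics.** Let $v\ge0$ be the normalized leading eigenvector of $Q$ at $T_c$. The sums $\sum_{|j|=n}\theta_{oj}v_j$, $n\ge1$, evaluated at $T_c$ and $r=1$, form a martingale. Call its limit $\psi$. Put $\chi_o=\sum_j\theta_{oj}p_j$ and $\chi=\Phi(0)=\mathbb E[p_o\chi_o]$. Then
$$\epsilon\chi_o\to(p\cdot v)\,\psi\quad\text{in }L^4,\qquad\epsilon\chi\to\frac zb\,(p\cdot v)^2 .\tag{6.1}$$

To check this, put $\tilde p=(1-brQ)^{-1}p$, so that $\epsilon\tilde p\to(p\cdot v)v$. Given the disorder within distance $n$, the mean of $\chi_o$ is
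$$\sum_{|j|<n}\theta_{oj}p_j+\sum_{|j|=n}\theta_{oj}\tilde p_j .$$
Its increment in $n$ is a sum of conditionally independent centred terms bounded by $C|\theta_{oj'}|/\epsilon$. By (4.4), $\epsilon$ times this increment has an $L^4$ norm that decays exponentially in $n$, uniformly in $T$ and $r$. So we may pass to the limit term by term.

Next let $m_i$ be a covariant function of the sorts within distance $k\ge1$ of $i$. For $|x|=k$, define the vector $\tilde m$ by $c_\alpha\tilde m_\alpha=\mathbb E[m_o\theta_{ox};\ x\text{ has sort }\alpha]$. The Markov property gives $\mathbb E[m_o\theta_{oj}m_j]=\tilde m\cdot(rQ)^{|j|-2k}\tilde m$ for $|j|\ge2k$. At the critical point $\mathbb E[m_o\psi]=zb^{k-1}\,\tilde m\cdot v$. Hence
$$\epsilon\,\mathbb E\sum_jm_o\theta_{oj}m_j\to\frac bz\big(\mathbb E[m_o\psi]\big)^2 .\tag{6.2}$$

**Variational principle.** An *observable* is a formal sum $F=\sum m_iS_i+\sum F_A$ of the form (3.8), with bounded covariant coefficients $m_i,g_A$ and with bounded $|A|$. It is *local* if the coefficients depend only on the sorts within a fixed distance. Put
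$$(F,F)=\mathbb E\sum_jm_o\theta_{oj}m_j+\mathbb E\sum_{A\ni o}\frac{\|F_A\|^2}{|A|},\qquad\mathcal E(F)=\mathbb E\langle\rho_o(\nabla_oF)^2\rangle .\tag{6.3}$$
The polarization $\Pi=\sum p_iS_i$ has $(\Pi,\Pi)=\chi$ and $(F,\Pi)=\mathbb E[m_o\chi_o]$.

Appendix B shows that $(\cdot,\cdot)$ is nonnegative, that $\Phi(t)=\chi\int e^{-xt}\nu(dx)$ for a probability measure $\nu$ on $[0,\infty)$, and that
$$\hat\Phi(s):=\int_0^\infty e^{-st}\Phi\,dt=\sup_F\frac{(F,\Pi)^2}{s(F,F)+\mathcal E(F)},\qquad s\ge0 .\tag{6.4}$$
Let $\mathcal E_c$ be the form $\mathcal E$ at $T_c$ and $r=1$. We define the kinetic coefficient
$$\Gamma=\frac zb\ \inf_{F\text{ local}}\frac{\mathcal E_c(F)}{(\mathbb E[m_o\psi])^2}.\tag{6.5}$$

Insert a fixed local observable in (6.4) and use (6.1) and (6.2). This gives the first bound below. The second follows from $(F,F)\ge(F,\Pi)^2/\chi$ and from (6.4) at $s=0$:
$$\liminf\frac{\epsilon\hat\Phi(\epsilon s)}\chi\ge\frac1{s+\Gamma},\qquad\frac{\epsilon\hat\Phi(\epsilon s)}\chi\le\frac1{s+1/(\epsilon\tau)} .\tag{6.6}$$
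It remains to prove that $\Gamma>0$ and that $\liminf1/(\epsilon\tau)\ge\Gamma$.

**A uniform bound.** We need a counting fact. Let a cluster $A$ have $n$ leaves, $n_i$ of them in $V_i$, and fix a leaf $u$. Then
$$\sum1/n_i\le3(\ell+1),\tag{6.7}$$
where the sum runs over the oriented bonds $i$ of $A$ with $u\in B_i$.

These bonds point towards $u$, and there are at most $(\ell+1)n$ of them. Those with $n_i>n/2$ therefore contribute at most $2(\ell+1)$. For two of the others the sets $O_i$ cannot be disjoint, since each holds at least half of the leaves and neither holds $u$. So they lie on one path from $u$ and number at most $\ell+1$. This proves (6.7).

Now apply (3.9) to $F$, which involves only finitely many of its terms, and divide by $W_i$.

* If $i$ is irregular, use the first inequality. Here $W_i\ge e^DW_u$ for each child $u$, and each oriented bond is a child of $b$ others.
* If $i$ is regular, use the second. Share each $\|F_A\|^2$ equally among the $n_i$ leaves $u$ of $A$ in $B_i$, for which $W_i\ge e^{-a\ell}W_u$.

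Put $\mathcal N=\mathbb E\sum_{j\sim o}Y_j/W_j$, the sum being over the bonds $(o,j)$. Mass transport and (6.7) give
$$\mathcal N\le C\mathcal E(F)+\big(bC_0e^{-D}+6(\ell+1)e^{-2a\ell}\big)\mathcal N .$$
The bracket is at most $\frac12$ by (4.1), and $\mathcal N$ is finite. Therefore
$$\mathcal N\le C\mathcal E(F).\tag{6.8}$$

For $A\ni o$, let $\Sigma(A)$ be $A$ with its leaves adjacent to $o$ removed. Assign the term $m_oS_o$ to $\Sigma=\{o\}$. Let $J_\Sigma$ be $\nabla_o$ applied to the sum of the at most $2^z$ terms assigned to $\Sigma$.

Each leaf $u\ne o$ of $\Sigma$ is at distance at least 2 from $o$, so $J_\Sigma$ keeps the factor $\xi_u$. Of two different sets $\Sigma$, one has such a leaf that the other lacks. Consequently
$$\mathcal E(F)=\mathbb E\sum_\Sigma\langle\rho_oJ_\Sigma^2\rangle .\tag{6.9}$$

The function $J_{\{o\}}$ equals $m_o$ plus gradients of terms that have a leaf adjacent to $o$. With $\hat W=\max_{j\sim o}W_j$, equations (6.8) and (6.9) give
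$$\mathbb E[m_o^2/\hat W]\le C\mathcal E(F).\tag{6.10}$$
All of this holds at $T_c$ too. Thus $(\mathbb E[m_o\psi])^2\le C\mathcal E_c(F)\,\mathbb E[\hat W\psi^2]$. The last average is finite by (4.5) and (6.1), so $\Gamma>0$.

**Passage to the limit.** The optimal observable varies with $T$ and might concentrate on ever larger rare regions. We show that this gains nothing. The step is analogous to the approximation of closed forms in Varadhan's non-gradient method [16].

Take a sequence along which $1/(\epsilon\tau)$ tends to its lower limit, written as $(z/b)E$. It is finite by (6.6). By (6.1) and (6.4) there are observables with $\mathbb E[m_o\,\epsilon\chi_o]=p\cdot v$ and $\mathcal E(F)\to E$.

By (6.8) and (6.10), each coefficient is bounded in a fixed weighted $L^2$ space of the disorder. Pass to a subsequence along which all of them converge weakly. The limits are covariant and define a formal series $F$ at $T_c$. Since $\epsilon\chi_o\hat W^{1/2}$ converges strongly in $L^2$, the limit satisfies $\mathbb E[m_o\psi]=1$.

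Each term of (6.9) and of $\mathcal N$ is a nonnegative quadratic form in finitely many coefficients. Its matrix is bounded and converges almost surely. Apply weak lower semicontinuity on the events where the relevant weights are bounded, and then monotone convergence. For the limiting series, the sum (6.9) is at most $E$, and $\mathcal N<\infty$.

Let $\bar A$ be the union of $A$ with the cores of all bonds leaving it. It is finite by (4.5). It is increasing in $A$, and it is unchanged when a site is added across a bond that is not calm. Let $F^M$ keep only the terms with $|\bar A|\le M$, the linear terms being counted as one-site clusters. By (4.3) the weights of the retained terms are at most $e^{DM}$, so their coefficients lie in $L^2$.

Compare the component $J_\Sigma$ of $F^M$ with $1[|\bar\Sigma|\le M]\,J_\Sigma(F)$. They differ only by terms with $|\bar A|>M\ge|\bar\Sigma|$. Such an $A$ must have a calm leaf bond $(o,j)$, for which $W_j=1$. Hence
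$$\mathcal E_c(F^M)^{1/2}\le E^{1/2}+C\Big(\mathbb E\sum_{j\sim o}\ \sum_{A:\ (o,j)\text{ leaf bond}}1[|\bar A|>M]\,\frac{\|F_A\|^2}{W_j}\Big)^{1/2}.$$
The last term is a tail of $\mathcal N$ and tends to zero as $M\to\infty$. Also $\mathbb E[m_o\psi]\to1$ for $F^M$, by dominated convergence.

Finally, average the coefficients of $F^M$ over the auxiliary bond variables. This keeps $\mathbb E[m_o\psi]$ and, by convexity, does not increase $\mathcal E_c$. Then approximate each coefficient in $L^2$ by its conditional mean given the sorts within a large distance of its cluster. The resulting observables are local, so (6.5) gives $\Gamma\le(z/b)E$, as required.

Now (6.6) shows that $\epsilon\hat\Phi(\epsilon s)/\chi\to1/(s+\Gamma)$ for every $s\ge0$. The measure $\nu$, rescaled by $\epsilon$, therefore converges weakly to the point mass at $\Gamma$. Since this holds for all positive $p$, it determines the whole matrix $m^{(2)}$. The definition of $\epsilon$ below is asymptotically equivalent to the one used so far.

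**Theorem 2.** *Let $T_c>0$ and put*
$$\epsilon=1-b\lambda(T)+\frac{z-\pi}{b-1}.$$
*The coefficient (6.5) satisfies $0<\Gamma<\infty$. As $T\downarrow T_c$ and $\pi\to z$ with $\pi\le z$, in any manner,*
$$m^{(2)}_{\alpha\beta}(\pi,\omega)=\frac zb\,\frac{c_\alpha v_\alpha\,c_\beta v_\beta}{\epsilon+\mathrm i\omega/\Gamma}+o(1/\epsilon)\tag{6.11}$$
*uniformly in real $\omega$. Moreover*
$$\epsilon\tau\to1/\Gamma,\qquad\sup_{t\ge0}\big|\Phi(t)/\Phi(0)-e^{-\Gamma\epsilon t}\big|\to0 .$$
*In particular, at $\pi=z$ the relaxation time diverges as $(T-T_c)^{-1}$.*

## 7. Discussion. Particular cases

The two theorems describe different time ranges. The Debye law carries asymptotically all the spectral weight near $T_c$. When $b\theta^2>1$, a stretched-exponential tail of vanishing relative weight follows it. A formula with finitely many relaxation times cannot reproduce that tail.

Any trial observable in (6.5) bounds $\Gamma$ from above. The linear choice $m_o=\psi/\langle\rho_o\rangle$, approximated by local functions, gives
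$$\frac1\Gamma\ge\frac bz\,\mathbb E\frac{\psi^2}{\langle\rho_o\rangle}.\tag{7.1}$$

1) *One-sort system.* At $T_c$ we have $\theta=1/b$, so relaxation is exponential at every $T>T_c$. The TCA gives $\Gamma\tau^0=(b-1)/(b+1)$, which is $1/3$ for $z=3$. For this $z$ one finds $\tau^0\langle\rho_o\rangle=27/56$ and $\psi=3/2$. Then (7.1) gives $\Gamma\tau^0\le9/28$, so the TCA is not dynamically exact even without disorder.

2) *Diluted system.* Only sort 1 interacts. With $\bar c=w_{11}/c_1$, the Curie point is given by $b\bar c\,\theta=1$, as in [1].

The Griffiths phase is usually taken to extend up to the Curie point of the pure magnet, $b\theta=1$ [4]. Theorem 1 places the onset of non-exponential linear relaxation lower, at $b\theta^2=1$. A paramagnetic interval of such relaxation exists if and only if $\bar c<b^{-1/2}$.

For $T>T_c$ and $\pi=z$, the formula of [1] reduces to
$$\frac{c_1}{m^{(2)}_{11}}=-b\,\Omega+z\left[\frac{\bar c\,(1-\theta^2)}{\Omega-\theta}+\frac{1-\bar c}\Omega\right]^{-1},\qquad\Omega=1+\mathrm i\omega\tau_1^0 .$$
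Expansion at $T_c$ gives the form (6.11) with $\Gamma_{\rm TCA}\tau^0_1=(1-\theta)/(1+\theta)$.

To compare, let $o$ be magnetic, with $N$ magnetic neighbours. Then $\tau_1^0\langle\rho_o\rangle$ is the mean square error of the best prediction of $S_o$ from its neighbours. It is at most the error $[1+N\theta^2/(1-\theta^2)]^{-1}$ of the best linear prediction, and strictly smaller when $N\ge3$.

Further, $\psi=c_1^{-1/2}\theta\sum_{k=1}^N\psi_k$, where $N$ is binomial with parameters $(z,\bar c)$. The branch limits $\psi_k$ are independent with mean 1. Their second moment obeys $M_2=\theta M_2+(b-1)/b$. Using $b\bar c\,\theta=1$ we find
$$\frac bz\,\mathbb E\psi^2=1+\theta M_2,\qquad\frac bz\,\mathbb E[N\psi^2]=2+\Big(\theta+\frac1\theta\Big)M_2 .$$
Substitution in (7.1) yields
$$\frac{\Gamma_{\rm TCA}}\Gamma>1+\frac{2\theta(M_2-1)}{(1+\theta)^2},\qquad M_2=\frac{b-1}{b(1-\theta)}\ge1,\qquad\theta=\frac1{b\bar c}.\tag{7.2}$$
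So the TCA has the correct critical exponent and line shape, but its relaxation time is too short at every concentration. The ratio diverges at least as $(\bar c-1/b)^{-1}$ at the percolation threshold.

3) *Mixed system.* When all couplings are positive, as in a partially deuterated crystal, $T_c$ depends on the composition through $Q$. The boundary of the stretched-exponential regime is set by the strongest coupling alone, however small its concentration.

These results concern the quenched paramagnet on the Bethe lattice with $z\ge3$. They make no claim about lattices with loops or about the ordered phase. The constants $\kappa$ and $\Gamma$ are characterized exactly and bounded, but are not obtained in closed form.

## Appendix

**A. The exponent $\kappa$.** A tree with $n\ge2$ sites has a site whose removal leaves parts with at most $n/2$ sites. Cutting the bonds at this site changes the measure by a density whose maximum and minimum have ratio at most $e^{2zK_{\max}/T}$. The Poincaré constant of a product is the largest constant of its factors. Hence
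$$\tau_*(n)\le e^{2zK_{\max}/T}\,\tau_*(\lfloor n/2\rfloor),$$
which gives polynomial growth and the upper bound on $\kappa$. The lower bound follows from (4.7).

To prove that the limit exists, first let $B$ be a rooted tree with at most $n$ childless sites. Embed it in the lattice with zero couplings outside it. A bond is irregular only if a branching site of $B$ lies in the first $\ell$ layers of its branch, since otherwise $Z_i\le\theta^{2\ell}$. So there are at most $\ell n$ irregular bonds. All cores lie in $B$, and by (P) they have at most $\ell n/\phi$ sites. Then (4.6) gives $\tau(B)\le C\tau_*(Cn)$.

Now take any rooted tree with at most $nk$ sites. Let $B$ consist of the sites whose subtrees have more than $k$ sites. It has fewer than $n$ childless sites, and each subtree hanging from it has at most $k$ sites. Apply (3.2), then (3.4) to $B$ and to each hanging subtree. This gives
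$$\tau_*(nk)\le C\,\tau_*(Cn)\,\tau_*(k).$$
Iteration at fixed $n$ shows that
$$\limsup_{N\to\infty}\frac{\ln\tau_*(N)}{\ln N}\le\frac{\ln[C\tau_*(Cn)]}{\ln n}.$$
Taking the lower limit in $n$ and using the monotonicity of $\tau_*$ proves the claim.

**B. The variational formula.** We adapt the standard Hilbert space of extensive observables [17]. Positivity needs a separate argument on a tree.

Consider covariant families $f=(f_i)$ of odd continuous functions for which $\sup|\nabla_jf_o|$, taken over spins and disorder, decays faster than any exponential in $|j|$. The semigroup $P_t$ and its generator $\mathcal L$ preserve this class, by the usual estimates for finite-range dynamics [12]. After the signs are gauged away, FKG gives
$$|\langle fg\rangle|\le\sum_{ij}\sup|\nabla_if|\,\sup|\nabla_jg|\,|\theta_{ij}| .$$
So $(f,g)=\mathbb E\sum_j\langle f_og_j\rangle$ converges absolutely when $b\lambda<1$. Reversibility and mass transport show that $P_t$ is symmetric for this form and that $-(\mathcal Lf,f)=\mathcal E(\sum_if_i)$.

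Averaging $f_o$ over independent fair spins outside a large ball approximates $f$ in both forms by families of finite range. For these, expansion (3.8) and mass transport turn $(f,f)$ into (6.3).

To see that the first term of (6.3) is nonnegative, open each bond independently with probability $|\theta_{ij}|$. The open cluster $\mathcal C$ of $o$ has finite mean size. By mass transport that term equals
$$\mathbb E\Big[\frac1{|\mathcal C|}\Big(\sum_{j\in\mathcal C}m_j\operatorname{sgn}\theta_{oj}\Big)^2\Big]\ge0 .$$

Thus $P_t$ extends to a self-adjoint contraction semigroup on the completion. Our class is dense and invariant, so it is an operator core for $\mathcal L$. Since $\Phi(t)=(P_t\Pi,\Pi)$, the spectral theorem provides $\nu$. The variational formula for $(\Pi,(s-\mathcal L)^{-1}\Pi)$ gives (6.4) for $s>0$, and the case $s=0$ follows by monotone convergence.
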